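\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newcommand\CP{{\mathbb C}\mathbb{P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\ev{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A linear bound for the sum of Betti numbers]{A linear lower bound for the sum of Betti numbers of an almost complex manifold with nonzero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

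\begin{abstract}
We show that the dimension of a closed almost complex manifold with nonzero Euler characteristic is less than eleven times the sum of its Betti numbers. Consequently, a positive integer is the sum of Betti numbers of closed almost complex manifolds in infinitely many dimensions if and only if it is a multiple of four. We then show that the sum five occurs exactly in dimensions four and eight. Finally, we bound a nonzero Euler characteristic from below in terms of the dimension and the number of nonzero Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a geometric structure is how much cohomology a closed manifold needs in order to carry it. Write $b(M)$ for the sum of the rational Betti numbers of $M$. If $M^{2n}$ is symplectic, then none of $b_0,b_2,\dots,b_{2n}$ vanishes, so $b(M)$ grows at least linearly with the dimension. Complex and almost complex manifolds obey no such bound, since the Hopf manifolds $S^1\times S^{2n-1}$ have $b=4$ in every dimension. We show that this can happen only when the Euler characteristic $\chi(M)$ is zero. Throughout, manifolds are smooth, connected and of positive dimension.

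Albanese and Milivojevi\'c \cite{AM} proved that a closed almost complex manifold with $b=2$ has dimension $2$ or $6$, and that one with $b=3$ has dimension a power of two. Hu \cite{Hu} and Su \cite{Su} independently showed that $b=3$ forces dimension $4$. More generally, Su proved that the Euler characteristic and the signature are divisible by high powers of two when the dimension is a large multiple of four and the rational cohomology lies in the bottom, middle and top degrees. Hu proved that $b\geq 3^m$ for an almost complex $8m$-manifold which is not complex null-cobordant and whose only possibly nonzero Chern numbers are $c_{2m}^2$ and $c_{4m}$. Li and Lin \cite{LL} studied the parity of the signature of stably almost complex manifolds whose only possibly nonzero Chern numbers are $c_n$ and one $c_ic_{n-i}$. These arguments rest on explicit formulas in two Chern numbers. As far as we know, no bound on the dimension was available for any value $b>3$.

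Our three main results, proved in sections 3, 4 and 5 respectively, require no Chern numbers to vanish.

\begin{theorem*}
Let $M$ be a closed almost complex manifold with $\chi(M)\neq 0$. Then $\dim M<11\,b(M)$. In particular, this holds whenever $b(M)$ is not divisible by four.
\end{theorem*}

\begin{theorem*}
Closed almost complex manifolds with sum of Betti numbers five exist in dimensions $4$ and $8$, and in no others.
\end{theorem*}

\begin{theorem*}
Let $M$ be a closed almost complex $2n$-manifold with $\chi(M)\neq0$, and suppose exactly $r$ of the Betti numbers $b_2,b_4,\dots,b_{2n}$ are nonzero. Then
$$b(M)\geq|\chi(M)|\geq\Big(\frac{n}{100\,r}\Big)^{n}.$$
\end{theorem*}

The first and third theorems are best possible up to the values of the constants $11$ and $100$, which we do not claim to be optimal. For the first this is shown by $\CP^n$, and for the third by Proposition \ref{sharp}. The table below lists what is now known about a given sum of Betti numbers.

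\begin{table}[ht]
\begin{tabular}{c|c|c}
$b$ & dimensions & reference\\ \hline
$2$ & $2$ and $6$ & \cite{AM}\\
$3$ & $4$ & \cite{AM,Hu,Su}\\
$5$ & $4$ and $8$ & Theorem \ref{five}\\
not divisible by $4$ & only dimensions below $11b$ & Corollary \ref{values}\\
divisible by $4$ & all even dimensions & Corollary \ref{values}
\end{tabular}
\vspace{0.6em}
\caption{Real dimensions of closed almost complex manifolds with sum of Betti numbers $b$.}
\end{table}

The method descends from the proof of the Hopf invariant one theorem by Adams and Atiyah \cite{AA}, in which gaps in cohomology are played against the eigenvalues of Adams operations. We also use Bott's cannibalistic classes (see \cite{Ad}) and Hirzebruch's $\chi_y$-genus \cite{H}. The new step is to apply these tools to the whole Taylor expansion of the $\chi_y$-genus at a root of unity, with the Adams operation acting on the variable as well. The way we count denominators was suggested by the estimates of Dwork and Robba \cite{DR} for $p$-adic differential equations, although we use none of their results.

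\section{Divisibility of the Euler characteristic and the signature}

Let $M$ be a closed oriented $2n$-manifold, and set
$$S=\{\,j\geq1 \mid H^{2j}(M;\QQ)\neq0\,\},\qquad r=|S|.$$
Thus $n\in S$ and $r\leq b(M)-1$. We write $v_p$ for the $p$-adic valuation and $\sigma(M)$ for the signature.

Recall that if $M$ has a spin${}^c$ structure whose line bundle has first Chern class $c$, then the functional
$$I(a)=\int_M a\,e^{c/2}\hat A(TM)$$
takes integer values on $\ch K(M)$ \cite[Theorem 26.1.1]{H}. An almost complex manifold has a spin${}^c$ structure for which $I(a)=\int_M a\Td(M)$. When $r=1$, evaluating $I$ on $\ch(TM)-n$ shows that $(n-1)!$ divides $\chi(M)$; this is essentially the argument used in \cite{AM} for rational homology spheres. Now $v_p((n-1)!)$ is roughly $n/(p-1)$. We will show that for general $r$ this much divisibility survives, up to a loss controlled by $r$.

To measure the loss, fix a prime $p$ and put $k=p+1$. A \emph{chain} is a nonempty sequence of pairs of integers $(j_1,i_1),\dots,(j_\ell,i_\ell)$ with
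$$j_1<\dots<j_\ell\ \text{ in } S,\qquad 0\leq i_1\leq\dots\leq i_\ell.$$
Its \emph{cost} is $\sum_{h=1}^{\ell} v_p(k^{i_h+j_h}-1)$. For an integer $s\geq0$, let $\delta_p(s)$ be the largest cost of a chain with $i_\ell\leq s$. In particular $\delta_p(0)=\sum_{j\in S}v_p(k^j-1)$. We have the elementary formulas
\begin{equation}\label{lte}
v_2(3^m-1)=\begin{cases}1&m\text{ odd},\\ 2+v_2(m)&m\text{ even},\end{cases}
\qquad v_p(k^m-1)=1+v_p(m)\ \text{ for $p$ odd}.
\end{equation}

\begin{lemma}\label{count}
We have $\delta_2(s)<4r+\frac{n+s}{4}$, and $\delta_p(s)<2r+\frac{n+s}{p(p-1)}$ for $p$ odd.
\end{lemma}

\begin{proof}
The numbers $m=i_h+j_h$ attached to a chain are distinct, lie between $1$ and $n+s$, and there are at most $r$ of them. By \eqref{lte}, $v_2(3^m-1)$ is at most $4$ plus the number of $a\geq3$ with $2^a\mid m$. So for $p=2$ the cost is at most $4r+\sum_{a\geq3}\lfloor\frac{n+s}{2^a}\rfloor<4r+\frac{n+s}{4}$. For $p$ odd, $v_p(k^m-1)$ is at most $2$ plus the number of $a\geq2$ with $p^a\mid m$, and the cost is at most $2r+\sum_{a\geq2}\lfloor\frac{n+s}{p^a}\rfloor<2r+\frac{n+s}{p(p-1)}$.
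\end{proof}

Let $\zeta$ be a primitive $p$th root of unity, and set
$$F=\QQ(\zeta),\qquad \OO=\ZZ_{(p)}[\zeta],\qquad \lambda=1-\zeta.$$
Then $\OO$ is a discrete valuation ring with fraction field $F$ and uniformizer $\lambda$, and $v_p$ extends to $F$ with $v_p(\lambda)=\frac1{p-1}$. (Sections 3 and 4 only use $p=2$, where $\zeta=-1$, $\OO=\ZZ_{(2)}$ and $\lambda=2$.)

Let $R\subset H^{\ev}(M;F)$ be the $\OO$-span of $\ch K(M)$. It is a subring and a finitely generated $\OO$-module, and it spans $H^{\ev}(M;F)$ over $F$ because the Chern character is a rational isomorphism. Let $\psi$ be the $F$-algebra automorphism of $H^{\ev}(M;F)$ which multiplies $H^{2j}$ by $k^j$. Under $\ch$ it corresponds to the Adams operation $\psi^k$, so $\psi(R)\subset R$. We extend it to an automorphism $\Psi$ of the power series ring $H^{\ev}(M;F)[[w]]$ by
$$\Psi\Big(\sum_i Y_iw^i\Big)=\sum_i k^i\psi(Y_i)w^i.$$

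\begin{lemma}\label{key}
Let $Y=\sum_iY_iw^i\in H^{\ev}(M;F)[[w]]$ have $H^0$-component equal to the constant series $1$. Suppose that $\Psi Y=\rho Y$ for some $\rho\in R[[w]]$. Then $p^{\delta_p(s)}Y_i\in R$ whenever $0\leq i\leq s$.
\end{lemma}

\begin{proof}
Let $R_j$ consist of the elements of $R$ with no components in degrees below $2j$. The quotient $R_j/R_{j+1}$ is a finitely generated submodule of $H^{2j}(M;F)$, so it is free, and it is zero unless $j\in S\cup\{0\}$. Lift a basis of each quotient to $R_j$, choosing the element $1$ for $j=0$, and say that these lifts have \emph{height} $j$. The lifts of height at least $j$ form an $\OO$-basis of $R_j$, and all the lifts together form an $F$-basis of $H^{\ev}(M;F)$. Write
$$Y=\sum_{\varepsilon,i}y_{\varepsilon,i}\,\varepsilon w^i,\qquad y_{\varepsilon,i}\in F,$$
where $\varepsilon$ runs over this basis. The coefficients of height zero are $y_{1,0}=1$ and $y_{1,i}=0$ for $i>0$.

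Taking $H^0$-components in $\Psi Y=\rho Y$ shows that $\rho-1\in R_1[[w]]$. Moreover $R_1R_j\subset R_{j+1}$ and $(\psi-k^j)R_j\subset R_{j+1}$. So if $\varepsilon$ has height $j$, then
$$(\Psi-\rho)(\varepsilon w^i)\in(k^{i+j}-1)\,\varepsilon w^i+w^iR_{j+1}[[w]].$$
Now take the coefficient of $\varepsilon w^i$ in the equation $(\Psi-\rho)Y=0$, where $\varepsilon$ has height $j>0$. We find that $(k^{i+j}-1)y_{\varepsilon,i}$ is an $\OO$-linear combination of the coefficients $y_{\varepsilon',i'}$ for which $\varepsilon'$ has height $j'<j$ and $i'\leq i$.

It follows by induction on $j\in S$ that $-v_p(y_{\varepsilon,i})$ is at most the largest cost of a chain ending in $(j,i)$. Indeed, the terms with $j'=0$ lie in $\OO$ and are accounted for by the chain consisting of $(j,i)$ alone. For the terms with $j'>0$, appending $(j,i)$ to a chain ending in $(j',i')$ gives a chain whose cost is larger by $v_p(k^{i+j}-1)$. Hence $v_p(y_{\varepsilon,i})\geq-\delta_p(s)$ for all $i\leq s$.
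\end{proof}

Suppose now that $M$ is almost complex, with formal Chern roots $x_1,\dots,x_n$. Consider the polynomial
\begin{equation}\label{P}
P(u)=I\Big(\prod_{q=1}^n(1-ue^{-x_q})\Big)=\sum_{m=0}^n(-u)^m\,I(\ch\Lambda^mT^*M)\in\ZZ[u].
\end{equation}
This is the $\chi_y$-genus at $y=-u$. As $\Td(M)=\prod_q x_q/(1-e^{-x_q})$, we have $P(1)=\int_Mc_n=\chi(M)$.

\begin{theorem}\label{div}
Let $M$ be a closed almost complex $2n$-manifold with $\chi(M)\neq0$, let $p$ be a prime, and put $\nu=v_p(\chi(M))$. Then
$$\nu\geq\frac{n}{p-1}-\delta_p(s)\qquad\text{for some integer } 0\leq s\leq\min\{n,(p-1)\nu\}.$$
\end{theorem}

\begin{proof}
Expand $P$ about $\zeta$ by writing
$$P(\zeta+\lambda t)=\sum_{s=0}^na_st^s.$$
Since $P$ has integer coefficients, $a_s\in\lambda^s\OO$. Setting $t=1$ gives $\chi(M)=\sum_sa_s$, so there is an $s\leq n$ with $v_p(a_s)\leq\nu$, and this $s$ satisfies $s\leq(p-1)\nu$. It therefore suffices to prove that
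\begin{equation}\label{as}
v_p(a_s)\geq\frac n{p-1}-\delta_p(s)\qquad\text{for all } s.
\end{equation}

We make the change of variable
$$u=\zeta e^{\lambda w},\qquad t=\frac{u-\zeta}{\lambda}=\zeta\sum_{m\geq1}\frac{\lambda^{m-1}}{m!}w^m.$$
By Legendre's formula $v_p(m!)\leq\frac{m-1}{p-1}$, so $u$ and $t$ lie in $\OO[[w]]$. The linear coefficient of $t$ is a unit, so conversely $w\in t\,\OO[[t]]$. Note that $1-u=\lambda(1-t)$ is invertible in $F[[w]]$. Define
$$Y=\prod_{q=1}^n\frac{1-ue^{-x_q}}{1-u}\in H^{\ev}(M;F)[[w]].$$
Its $H^0$-component is $1$. Because $\zeta^k=\zeta$, we have $\Psi u=u^k$. Writing $g(z)=1+z+\dots+z^p$, so that $1-z^k=(1-z)g(z)$, we obtain
$$\Psi Y=\prod_{q=1}^n\frac{1-(ue^{-x_q})^k}{1-u^k}=\rho Y,\qquad\text{where }\ \rho=g(u)^{-n}\prod_{q=1}^ng(ue^{-x_q}).$$
The series $g(u)\in\OO[[w]]$ has constant term $g(\zeta)=1$, so it is a unit. The product $\prod_qg(ue^{-x_q})$ is a polynomial in $u$ whose coefficients are symmetric integer polynomials in the $e^{-x_q}$, and hence integer polynomials in the classes $\ch\Lambda^mT^*M$. Thus $\rho\in R[[w]]$, and Lemma \ref{key} applies. Extending $I$ linearly over $F$, we have $I(R)\subset\OO$, so $v_p(I(Y_i))\geq-\delta_p(s)$ for $i\leq s$.

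Finally, by \eqref{P},
$$P(\zeta+\lambda t)=\lambda^n(1-t)^n\sum_{i\geq0}I(Y_i)w^i.$$
Since $w\in t\,\OO[[t]]$, the coefficient $a_s$ is $\lambda^n$ times an $\OO$-linear combination of $I(Y_0),\dots,I(Y_s)$. This proves \eqref{as}.
\end{proof}

For the signature we only need the case $s=0$ of Lemma \ref{key}, and a spin${}^c$ structure is enough.

\begin{proposition}\label{sig}
Let $M$ be a closed spin${}^c$ manifold of dimension $2n$ with $\sigma(M)\neq0$. Then
$$v_2(\sigma(M))\geq n-\delta_2(0)=n-\sum_{j\in S}v_2(3^j-1).$$
\end{proposition}

\begin{proof}
Take $p=2$. Let $\pm x_1,\dots,\pm x_n$ be the formal Chern roots of $TM\otimes\mathbb C$, and let $Y=e^{-c/2}\prod_q\cosh(x_q/2)$, regarded as a constant power series. By the signature theorem,
$$\sigma(M)=\int_M\prod_{q=1}^n\frac{x_q}{\tanh(x_q/2)}=2^nI(Y).$$
We have $\Psi Y=\rho Y$ with $\rho=e^{-c}\prod_q(z_q-1)$, where $z_q=e^{x_q}+e^{-x_q}$. The identity
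$$\sum_m t^m\ch\Lambda^m(TM\otimes\mathbb C)=\prod_q(1+z_qt+t^2)$$
shows, by induction on $m$, that the $m$th elementary symmetric function of the $z_q$ lies in $R$. Also $e^{-c}$ is the Chern character of a line bundle. So $\rho\in R$, and Lemma \ref{key} gives $v_2(I(Y))\geq-\delta_2(0)$.
\end{proof}

When $S=\{n/2,n\}$, somewhat sharper $2$-adic estimates were obtained by direct calculation in \cite{Su} for almost complex manifolds, and in \cite{KS} for the signature of spin manifolds. The advantage of Theorem \ref{div} and Proposition \ref{sig} is that $S$ is arbitrary.

\section{Sum of Betti numbers not divisible by 4}

We now specialize to the prime two and deduce the linear bound.

\begin{theorem}\label{main}
Let $M$ be a closed almost complex $2n$-manifold with $\chi(M)\neq0$. Then
\begin{equation}\label{lin}
3n<16r+5\,v_2(\chi(M)),
\end{equation}
and $\dim M<11\,b(M)$.
\end{theorem}

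\begin{proof}
Put $\nu=v_2(\chi(M))$ and $b=b(M)$. By Theorem \ref{div} there is an $s\leq\nu$ with $n\leq\nu+\delta_2(s)$. By Lemma \ref{count}, $n<\nu+4r+\frac{n+\nu}4$, which is \eqref{lin}.

Every integer $\nu\geq0$ satisfies $10\nu-32\leq2^\nu$, and here $2^\nu\leq|\chi(M)|\leq b$. Since $r\leq b-1$, we get
$$6n<32r+10\nu\leq32b+(10\nu-32)\leq33b,$$
that is, $2n<11b$.
\end{proof}

Inequality \eqref{lin} counts the degrees in which there is cohomology, so it also gives an almost complex counterpart to the nonvanishing of the even Betti numbers of a symplectic manifold. If $v_2(\chi(M))\leq3$, it implies $3n<16(r+1)$, and we have the following.

\begin{corollary}
Let $M$ be a closed almost complex $2n$-manifold whose Euler characteristic is not divisible by $16$. Then more than $3n/16$ of the Betti numbers $b_0,b_2,\dots,b_{2n}$ are nonzero.
\end{corollary}

We can also say exactly which sums of Betti numbers persist in high dimensions.

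\begin{corollary}\label{values}
Let $b$ be a positive integer. If $4\nmid b$, every closed almost complex manifold with sum of Betti numbers $b$ has dimension less than $11b$. If $4\mid b$, such manifolds exist in every even dimension.
\end{corollary}

\begin{proof}
On a closed oriented $2n$-manifold the sum of the odd-degree Betti numbers is even. Indeed, $b_i=b_{2n-i}$, and if $n$ is odd then $H^n(M;\QQ)$ carries a nondegenerate alternating form. Hence $b(M)\equiv\chi(M)\pmod4$. If $4\nmid b(M)$, then $\chi(M)\neq0$ and Theorem \ref{main} applies.

Now let $b=4m$. In dimension two, take the oriented surface of genus $2m-1$. For $n\geq2$, let $N\subset\RR^{2n}$ be the boundary of a smooth regular neighborhood of a wedge of $m-1$ circles. It is a connected sum of $m-1$ copies of $S^1\times S^{2n-2}$ (a sphere if $m=1$), so $b(N)=2m$. As $TN\oplus\RR$ is trivial, $S^1\times N$ is parallelizable and hence almost complex, and $b(S^1\times N)=4m$.
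\end{proof}

In other words, the sums of Betti numbers up to $2n/11$ which occur in dimension $2n$ are precisely the multiples of four in that range. For odd sums, the almost complex structure can be weakened.

\begin{corollary}\label{spinc}
Let $M$ be a closed spin${}^c$ manifold with $\sigma(M)\neq0$. Then $\dim M<11\,b(M)$. In particular, this holds whenever $b(M)$ is odd.
\end{corollary}

\begin{proof}
Let $\dim M=2n$ and $\nu=v_2(\sigma(M))$. Proposition \ref{sig} and Lemma \ref{count} give $3n<16r+4\nu$. Since $2^\nu\leq|\sigma(M)|\leq b(M)$, we conclude as in Theorem \ref{main}. If $b(M)$ is odd, then by Poincar\'e duality the dimension is a multiple of four and the middle Betti number is odd, so $\sigma(M)$ is odd.
\end{proof}

Kennard and Su \cite{KS} showed that spin rational projective planes exist only in dimensions $8$ and $16$. They also constructed rational projective planes in dimensions $128$ and $256$. These have $b=3$, so the spin${}^c$ hypothesis in Corollary \ref{spinc} cannot be replaced by orientability.

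\section{Sum of Betti numbers 5}

For a specific small value of $b$, Poincar\'e duality leaves few possibilities for $S$, and one can do better than the general bound. We carry this out for five, the smallest value not settled by \cite{AM,Hu,Su} and the Hopf manifolds. We will use the identity of Libgober and Wood \cite{LW} (see \cite{Li} for a direct proof in the almost complex setting). In terms of the polynomial \eqref{P}, it states that on a closed almost complex $2n$-manifold with $n\geq2$,
\begin{equation}\label{lw}
\frac{n(3n-5)}{24}\chi(M)+\frac1{12}\int_Mc_1c_{n-1}=\frac12P''(1)\in\ZZ.
\end{equation}

\begin{theorem}\label{five}
There is a closed almost complex $2n$-manifold with sum of Betti numbers five if and only if $2n=4$ or $8$.
\end{theorem}

\begin{proof}
The blowup of $\CP^2$ at two points and $\CP^4$ are examples. Conversely, let $M^{2n}$ be almost complex with $b(M)=5$. As in the proof of Corollary \ref{spinc}, $n$ is even and $b_n$ and $\sigma(M)$ are odd. Apart from $b_0=b_{2n}=1$, the nonzero Betti numbers are either $b_n=3$, or $b_a=b_n=b_{2n-a}=1$ for a single $0<a<n$. So $r\leq4$ and $\chi(M)\in\{1,5\}$. Suppose for a contradiction that $n\geq6$.

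By Proposition \ref{sig} and Lemma \ref{count},
\begin{equation}\label{small}
n\leq\sum_{j\in S}v_2(3^j-1)<16+\frac n4,
\end{equation}
so $n\leq20$. The integer $(3n-5)\chi(M)$ is prime to $6$, and $24\nmid n$, so the first term of \eqref{lw} is not an integer. Hence $\int_Mc_1c_{n-1}\neq0$, which forces $S=\{1,\frac n2,n-1,n\}$. By \eqref{lte}, the sum in \eqref{small} now equals $6$ if $n\equiv2\pmod4$, and $5+2v_2(n)$ if $4\mid n$. The latter equals $9,13,9$ for $n=12,16,20$ respectively. Only $n=6$ and $n=8$ remain. In the rest of the proof, characteristic classes are taken in rational cohomology.

If $n=6$, then $H^4(M;\QQ)=0$, so $p_1=0$. The signature theorem reduces to $945\,\sigma(M)=62\int_Mp_3$, which is impossible as $\sigma(M)$ is odd.

If $n=8$, then $S=\{1,4,7,8\}$, so $c_1^2$, $c_2$, $c_3$, $c_5$ and $c_6$ vanish. Therefore $p_1=0$, $p_2=2c_4$ and $p_4=c_4^2-2c_1c_7+2c_8$. The signature theorem gives
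$$14175\,\sigma(M)=\int_M(381p_4-19p_2^2)=\int_M(305c_4^2-762c_1c_7+762c_8),$$
so $\int_Mc_4^2$ is odd. On the other hand, the class $\xi=TM-\det TM-7\in K(M)$ has $\ch\xi=-\frac16c_4$ plus terms of higher degree. Thus $I(\ch\xi^2)=\frac1{36}\int_Mc_4^2$ is an integer, and $\int_Mc_4^2$ is even. This contradiction completes the proof.
\end{proof}

\section{Remarks on manifolds with few nonzero Betti numbers}

So far we have applied Theorem \ref{div} only at the prime two. When $r$ is small compared with $n$, it gives information at every prime up to a constant multiple of $n/r$. Combining these primes shows that a nonzero Euler characteristic must then be very large.

\begin{theorem}\label{growth}
Let $M$ be a closed almost complex $2n$-manifold with $\chi(M)\neq0$. Then
$$b(M)\geq|\chi(M)|\geq\Big(\frac n{100\,r}\Big)^n.$$
\end{theorem}

\begin{proof}
We may assume $n\geq100r$, as otherwise the right hand side is less than one. For odd $p$, Theorem \ref{div} and Lemma \ref{count}, with $s\leq n$, give
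\begin{equation}\label{allp}
v_p(\chi(M))\geq\frac n{p-1}-\frac{2n}{p(p-1)}-2r.
\end{equation}
This also holds for $p=2$, where the right hand side is negative. Let $y=\lfloor n/(3r)\rfloor$. Since $v_p(y!)\leq\frac y{p-1}$ and $(y+1)^y/y!=\prod_{m=1}^y(1+\frac1m)^m\leq e^y$, we have
$$\sum_{p\leq y}\frac{\log p}{p-1}\geq\frac{\log y!}{y}\geq\log(y+1)-1\geq\log\frac n{3r}-1.$$
We also use Chebyshev's estimate in the form $\sum_{p\leq y}\log p\leq y\log4$, and the value $\sum_p\frac{\log p}{p(p-1)}=0.7553\ldots<0.76$. Multiplying \eqref{allp} by $\log p$ and summing over the primes $p\leq y$, we obtain
$$\frac1n\log|\chi(M)|\geq\log\frac n{3r}-1-1.52-\frac23\log4\geq\log\frac n{3r}-3.45.$$
The result follows because $3e^{3.45}<100$.
\end{proof}

For example, if the rational cohomology lies in degrees $0$, $n$ and $2n$ with $4\mid n$, then $b(M)\geq(n/200)^n$. For large $n$ this improves on the bound $3^{n/4}$ given by \cite{Hu} for such manifolds. The next proposition shows that the quantity $(n/r)^n$ is the correct one for every $r\geq2$.

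\begin{proposition}\label{sharp}
Let $r\geq2$, let $d\geq3$ be odd, and put $n=rd$. There is a closed almost complex $2n$-manifold $M$ with exactly $r$ nonzero Betti numbers in positive degrees, all of these degrees being even, and with $b(M)=\chi(M)\leq(n/r)^n$.
\end{proposition}

\begin{proof}
We use the criterion of Sutherland \cite[Theorem 1.1]{Sut} and Thomas \cite[Theorem 1.7]{T}: a closed oriented $2n$-manifold $M$ is almost complex if there is a class $\xi\in\widetilde K(M)$ whose realification is the stable tangent bundle and which satisfies $\int_Mc_n(\xi)=\chi(M)$.

Let $B=(2\cdot(d-1)!)^r$, and let $M$ be the connected sum of $(S^{2d})^r$ with $(B-2^r)/2$ copies of $S^{2d}\times S^{2n-2d}$. Then $M$ is stably parallelizable, its cohomology is nonzero exactly in degrees $0,2d,\dots,2rd$, and $b(M)=\chi(M)=B\leq d^{dr}=(n/r)^n$.

By Bott periodicity there is a class $\beta\in\widetilde K(S^{2d})$ with $\int_{S^{2d}}c_d(\beta)=(d-1)!$. As $d$ is odd, $\widetilde{KO}(S^{2d})$ has order at most two, so $2\beta$ has trivial realification. Add the pullbacks of $2\beta$ under the $r$ projections of $(S^{2d})^r$, and pull the sum back along the degree one collapse map $M\to(S^{2d})^r$. The resulting class $\xi$ has trivial realification and $\int_Mc_n(\xi)=B=\chi(M)$.
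\end{proof}

For $r=2$ and $d=5$ this manifold is the connected sum of $1151$ copies of $S^{10}\times S^{10}$, an example which appears in \cite{Y}.

\begin{remark}
Let $\mu(n)$ be the minimal sum of Betti numbers of a closed almost complex $2n$-manifold with nonzero Euler characteristic. Inequality \eqref{lin} and the example $\CP^n$ give
$$\frac{3n-5\log_2(n+1)}{16}+1<\mu(n)\leq n+1.$$
The upper bound is not always attained, since $S^6$ gives $\mu(3)=2$. We do not know whether $\mu(n)/n$ tends to $1$, as the corresponding ratio for symplectic manifolds does.
\end{remark}

\end{document}
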